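\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem{defi}{Definition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{rem}[teor]{Remark}
\newtheorem{exem}[teor]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\f}{\mathbf{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title{The length of Morita's construction of the total ring of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf The largest flat epimorphic extension of a ring is the stable value of a decreasing transfinite chain of subrings of its maximal right ring of quotients, introduced by Morita in 1971. We prove that this chain can have any ordinal as its length, and that this happens in each of the following classes: 1) rings for which all terms of the chain are flat; 2) commutative reduced rings; 3) right Noetherian rings. Va\v{s} asked for examples of each finite length and of length $\omega$. We obtain the former among finite dimensional algebras, and the latter also among finitely generated two-sided Noetherian PI algebras. For a right Artinian ring with $s$ simple modules the length is at most $s-1$, and this bound is optimal.}
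\end{abstract}

{\bf Mathematics Subject Classification:} 16S90, 16S85, 13B30, 16P40

\section{Introduction}

Flat epimorphisms of rings keep the homological behaviour of rings of fractions in situations where no set of denominators is available. By work of Lazard \cite{L} in the commutative case, and of Findlay \cite{F}, Knight \cite{K}, Popescu--Spircu \cite{PS} and Morita \cite{M} in general, every ring $R$ has a largest extension $R\subseteq S$ which is an epimorphism of rings and makes $S$ a flat left $R$-module. This is the \emph{total right ring of quotients} $Q_{tot}(R)$. It is a subring of the maximal right ring of quotients $Q_{max}(R)$.

There are two ways of reaching $Q_{tot}(R)$. One works from below and takes the directed union of all flat epimorphic extensions (see \cite[Chapter XI]{S}). The other, due to Morita, works from above. Starting with $Q_0=Q_{max}(R)$, one discards the elements whose denominators fail to generate the unit ideal, and repeats the operation in the ring that remains. The outcome is a chain
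$$Q_0\supseteq Q_1\supseteq\dots\supseteq Q_\omega\supseteq Q_{\omega+1}\supseteq\cdots$$
which stabilizes at $Q_{tot}(R)$. We call the first ordinal at which it does so the \emph{Morita length} of $R$, and denote it by $\ell(R)$.

For familiar rings the length is very small. It is $0$ for commutative Noetherian rings and for semiprime right Goldie rings, since $Q_{max}(R)$ is then a classical ring of fractions. The closest earlier work is that of Va\v{s} \cite{V}. She described the chain by means of torsion theories, assuming that every ring between $R$ and $Q_{max}(R)$ is left flat (her condition (C)). She proved that $\ell(R)\leq 1$ when $R$ is right semihereditary, and gave conditions under which the chain ends after countably many steps. In \cite[Section 6, Questions 2 and 3]{V} she asked for a ring whose chain stops exactly at the $n$-th step, for each $n$, and for one whose chain stops exactly at $\omega$. We know of no earlier answer to either question.

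We show that all ordinals occur. Our two main results are the following (see Theorems \ref{teor.flat}, \ref{teor.commutative} and \ref{teor.noetherian}).

\begin{teorA}
Let $k$ be a field and let $\alpha$ be an ordinal.
\begin{enumerate}
\item There is a $k$-algebra $R$ with $\ell(R)=\alpha$ such that each $Q_\xi$ is a flat left $R$-module. It is finite dimensional if $\alpha$ is finite.
\item There is a commutative reduced $k$-algebra $R$ with $\ell(R)=\alpha$.
\end{enumerate}
\end{teorA}

\begin{teorB}
The Morita length behaves as follows under chain conditions.
\begin{enumerate}
\item Every ordinal is the Morita length of a right Noetherian ring.
\item There is a finitely generated PI algebra, Noetherian on both sides, whose Morita length is $\omega$.
\item A right Artinian ring with $s\geq 1$ isomorphism classes of simple modules has Morita length at most $s-1$. For each $s$, some finite dimensional algebra attains this bound.
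\end{enumerate}
\end{teorB}

The recursion in \cite{V} makes sense as soon as the terms of the chain are flat, so it applies to the rings of Theorem A(1) (see Remark \ref{rem.vas}). We do not claim that these rings satisfy the stronger condition (C), and we do not decide which lengths are possible under that condition. We also leave open whether a two-sided Noetherian ring can have length greater than $\omega$.

The constructions use some classical devices: the `$A+B$' rings of commutative algebra (see \cite{H}), square-zero extensions twisted by an automorphism, which are a standard source of obstructions to Noetherian localization (cf. \cite{Mu}), and principal ideal domains with only one simple module, in the spirit of Cozzens \cite{C}. What has to be added is a mechanism which lets the chain advance by only one step at a time, and which restarts it after each limit ordinal.

Section 2 fixes the terminology. In Section 3 we translate Morita's chain into a chain of torsion classes and treat Artinian rings. Section 4 contains the proof of Theorem A. Section 5 is devoted to Noetherian rings. There the torsion classes are followed through a transfinite filtration of the affine plane by specialization-stable subsets, from which points and curves are removed in alternation.

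\section{Terminology and preliminaries}

Rings are associative and unital, modules are right modules unless otherwise said, and $k$ is a field. For an ordinal $\gamma$, we write $2\gamma$ for the ordinal product $2\cdot\gamma$. Thus $2(\gamma+1)=2\gamma+2$, and each ordinal is uniquely of the form $2\gamma$ or $2\gamma+1$.

\subsection{The maximal ring of quotients}

By a \emph{torsion class} we always mean a hereditary one, that is, a class of modules closed under submodules, quotients, extensions and direct sums. The \emph{Lambek torsion class} $\T_0$ of a ring $R$ consists of the modules $X$ such that $\Hom_R(Y,R)=0$ for every submodule $Y\subseteq X$. A right ideal $I$ is \emph{dense} if $R/I\in\T_0$.

We put $Q=Q_{max}(R)$, and $(R:q)=\{r\in R: qr\in R\}$ for $q\in Q$. The ring $Q$ contains $R$ and has the following two properties (see \cite[Section 13]{La}):
\begin{enumerate}
\item[(Q1)] $(R:q)$ is dense for each $q\in Q$;
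\item[(Q2)] each homomorphism $I\longrightarrow R$, with $I$ a dense right ideal, is left multiplication by a unique element of $Q$.
\end{enumerate}
For a torsion class $\T\subseteq\T_0$, we put $R_\T=\{q\in Q: R/(R:q)\in\T\}$. Then $R_\T/R$ is the largest submodule of $Q/R$ belonging to $\T$, and $R_{\T_0}=Q$.

\subsection{Morita's chain}

For a subring $S$ of $Q$ containing $R$, let
$$S'=\{s\in S: (R:sr)S=S\text{ for all }r\in R\}.$$
Define $Q_0=Q$ and $Q_{\xi+1}=Q_\xi'$, and put $Q_\lambda=\bigcap_{\xi<\lambda}Q_\xi$ when $\lambda$ is a limit ordinal. The next result is due to Morita \cite[Section 3]{M} (see also \cite{V}).

\begin{prop}\label{prop.morita}
The set $S'$ is a subring of $S$ containing $R$. One has $S'=S$ if, and only if, $R\hookrightarrow S$ is a ring epimorphism and $S$ is a flat left $R$-module. The chain $(Q_\xi)$ is eventually constant, with value $Q_{tot}(R)$.
\end{prop}

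\begin{defi}
The \emph{Morita length} $\ell(R)$ is the least ordinal $\xi$ such that $Q_\xi=Q_{\xi+1}$.
\end{defi}

In particular, $\ell(R)=\alpha$ whenever $Q_\alpha=R$ and $Q_\xi\neq R$ for all $\xi<\alpha$. A field has length $0$, so in the constructions below we assume that $\alpha\geq 1$.

\section{Properties of the chain}

\subsection{The associated torsion classes}

Given a ring $R\subseteq S\subseteq Q$, let $\N(S)$ be the class of modules $X$ such that $Y\otimes_RS=0$ for all submodules $Y\subseteq X$. It suffices to test cyclic submodules. Since the tensor product is right exact, $\N(S)$ is a torsion class. Starting from the Lambek class $\T_0$, we put
$$\T_{\xi+1}=\N(Q_\xi),\qquad \T_\lambda=\bigcap_{\xi<\lambda}\T_\xi\quad(\lambda\text{ a limit ordinal}).$$

\begin{lemma}\label{lem.classes}
The classes $\T_\xi$ form a decreasing chain, and $Q_\xi=R_{\T_\xi}$ for all $\xi$.
\end{lemma}
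\begin{proof}
We argue by induction, the initial and limit steps being clear. Suppose that $S=Q_\xi=R_{\T_\xi}$. If $R/I\in\N(S)$ then $IS=S$, so that $1=\sum_{i=1}^na_iq_i$ with $a_i\in I$ and $q_i\in S$. Then $I\supseteq\bigcap_i(R:q_i)$, whence $R/I\in\T_\xi$. Therefore $\N(S)\subseteq\T_\xi$ and $R_{\N(S)}\subseteq S$. For $s\in S$, the cyclic submodules of $(sR+R)/R$ are the modules $R/(R:sr)$, with $r\in R$. Hence $R_{\N(S)}=S'$.
\end{proof}

\begin{rem}\label{rem.vas}
If $Q_\xi$ is left flat, then $\T_{\xi+1}$ is simply the class of modules $X$ with $X\otimes_RQ_\xi=0$. This is the recursion used in \cite{V}.
\end{rem}

\begin{lemma}\label{lem.units}
Let $\xi$ be an ordinal.
\begin{enumerate}
\item For a two-sided ideal $P$ of $R$, one has $R/P\in\T_{\xi+1}$ if, and only if, $PQ_\xi=Q_\xi$.
\item If left multiplication by $c\in R$ is injective on $R$ and $R/cR\in\T_\xi$, then $c$ is a unit of $Q_\xi$.
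\end{enumerate}
\end{lemma}
\begin{proof}
1) We have $R/P\otimes_RQ_\xi=Q_\xi/PQ_\xi$. If this is zero, then $Y\otimes_RQ_\xi=0$ for each module $Y$ annihilated by $P$.

2) By (Q2), the map $cR\longrightarrow R$, $cr\mapsto r$, is left multiplication by some $q\in Q$. We have $qc=1$, and $q\in Q_\xi$ since $cR\subseteq(R:q)$. As $cq-1$ annihilates the dense right ideal $cR$, it is zero.
\end{proof}

\subsection{Triangular matrix rings}

\begin{lemma}\label{lem.triangular}
Let $R=\begin{pmatrix}\Lambda&N\\0&\Gamma\end{pmatrix}$, where $N$ is a $\Lambda$-$\Gamma$-bimodule, and put $e=\diag(0,1)$. Assume that every simple $\Gamma$-module embeds in $Re=N\oplus\Gamma$.
\begin{enumerate}
\item We have $Xe=0$ for all $X\in\T_0$. Hence every dense right ideal contains $Re$.
\item If moreover $N$ is faithful over $\Lambda$, then $\T_0=\{X:Xe=0\}$ and left multiplication identifies $Q$ with $\End_\Gamma(Re)$.
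\end{enumerate}
\end{lemma}
\begin{proof}
1) Since $eR=eRe=\Gamma$, the set $Xe$ is a submodule of $X$ on which $R$ acts through $\Gamma$. If it were nonzero, it would have a simple subquotient. This subquotient would embed in $R$ and belong to $\T_0$, which is impossible.

2) The two-sided ideal $Re$ has zero left annihilator. If $Xe=0$, the image of any map from a submodule of $X$ to $R$ lies in this annihilator, so $X\in\T_0$. Thus $Re$ is the smallest dense right ideal, and (Q1) and (Q2) give $Q=\Hom_R(Re,R)=\End_\Gamma(Re)$.
\end{proof}

\subsection{The bound for Artinian rings}

\begin{prop}\label{prop.artinian}
If $R$ is right Artinian, then $\ell(R)$ is at most the number of isomorphism classes of simple modules which do not embed in $R$.
\end{prop}
\begin{proof}
Over $R$, a torsion class is determined by the simple modules that it contains. Those in $\T_0$ are the ones which do not embed in $R$. If $Q_n\neq Q_{n+1}$ then $\T_n\supsetneq\T_{n+1}$, by Lemma \ref{lem.classes}.
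\end{proof}

\begin{exem}\label{exem.sharp}
Put $\Gamma=k[t]/(t^3)$ and $D=k[t]/(t^2)$. Let $\Lambda$ be the algebra of lower triangular $n\times n$ matrices over $D$ with diagonal entries in $k$. Then $R=\begin{pmatrix}\Lambda&D^n\\0&\Gamma\end{pmatrix}$ has $n+1$ simple modules, and $\ell(R)=n$.
\end{exem}
\begin{proof}
Let $e_0$ be the identity of $\Gamma$, let $e_1,\dots,e_n$ be the diagonal idempotents of $\Lambda$, and let $J$ be the radical of $R$. For $i\geq1$ we have $e_iJ=\bigoplus_{0\leq j<i}e_iRe_j$. Lemma \ref{lem.triangular} gives $Q=\End_\Gamma(D^n\oplus\Gamma)$. In particular $e_iQe_j=DE_{ij}$ for $i,j\geq1$, where the $E_{ij}$ are matrix units.

Put $f_m=e_0+\dots+e_m$. We claim that $\T_m=\{X:Xf_m=0\}$ for $m\leq n$, so that $Q_m=\{q\in Q:qRf_m\subseteq R\}$. The case $m=0$ is Lemma \ref{lem.triangular}. Assume the claim for some $m<n$. The simple module $e_iR/e_iJ$ is in $\T_{m+1}$ exactly when $e_i\in e_iJQ_me_i$. This holds for $i\geq m+2$, since then $E_{i-1,i}\in Q_m$ and $e_i=E_{i,i-1}E_{i-1,i}$.

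Now let $i=m+1$. If $1\leq j\leq m$ and $dE_{ji}\in Q_m$, then $dE_{ji}\cdot DE_{ij}\subseteq R$. This means that $dD\subseteq k$, so $d=0$. Hence $e_iJQ_me_i$ consists of sums of composites $D\to\Gamma\to D$. These have image in $tD$, so $e_i$ is not among them. This proves the claim.

Finally, $tE_{m+1,m+1}\in Q_m\setminus R$ for $m<n$, while $Q_n=R$.
\end{proof}

\section{Chains of arbitrary length}

In this section we fix an ordinal $\alpha\geq1$.

\subsection{The flat case}

Let $V$ be a $k$-vector space with basis $\{u_\beta,v_\beta,w_\beta\}$, where $\beta$ runs over the ordinals $<\alpha$ and one extra index $-1<0$. We call $\beta$ the \emph{level} of these three vectors. For basis vectors $x$ and $y$, let $E_{x,y}\in\End_k(V)$ send $y$ to $x$ and kill the other basis vectors. Let $\f$ be the linear span of the operators
$$a_\beta=E_{u_\beta,u_\beta},\qquad b_\beta=E_{v_\beta,v_\beta}+E_{w_\beta,w_\beta},\qquad E_{w_\beta,u_\beta},\qquad E_{x,v_\beta}\ \ (x\text{ of level }>\beta).$$
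It is closed under multiplication, and we put $R=k\cdot1+\f$. We write $e_\beta=a_\beta+b_\beta$. The ideal $\f=\bigoplus_\beta Re_\beta$ is a directed union of direct summands of ${}_RR$. Hence $R/\f$, which is $0$ if $\alpha$ is finite and $k$ otherwise, is a flat left module.

For $0\leq\beta\leq\alpha$, let $V_\beta$ be the span of the basis vectors of level $\geq\beta$, and let $F_\beta$ be the span of the $E_{x,y}$ with $x$ and $y$ of level $\geq\beta$. We view $\End_k(V_0)$ inside $\End_k(V)$, extending operators by zero on level $-1$. Put
$$S_0=R+\End_k(V_0),\qquad S_\beta=R+F_\beta\quad(1\leq\beta\leq\alpha).$$
These are subrings of $\End_k(V)$, and $S_\alpha=R$.

\begin{lemma}\label{lem.flat}
We have $Q=S_0$. For $\beta<\alpha$, the left module $\f S_\beta$ is a direct sum of copies of the modules $Re_\gamma$ with $\gamma\leq\beta$, each of which occurs. The left modules $S_\beta/\f S_\beta$ and $S_\beta$ are flat.
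\end{lemma}
\begin{proof}
Put $e=e_{-1}$. Since $eR(1-e)=0$, the ring $R$ is triangular as in Lemma \ref{lem.triangular}. The ring $\Gamma=eRe$ has basis $a_{-1},b_{-1},E_{w_{-1},u_{-1}}$. Its simple modules are $a_{-1}\Gamma$ and a one-dimensional module $L$ with $Lb_{-1}=L$. We have $\Hom_\Gamma(L,\Gamma)=0$, because $\Gamma b_{-1}=kb_{-1}$ and $b_{-1}E_{w_{-1},u_{-1}}\neq0$. The bimodule $N=(1-e)Re$ has basis $E_{x,v_{-1}}$, with $x$ of level $\geq0$. So $N\cong V_0\otimes_kL$, and it is faithful over $(1-e)R(1-e)$. Lemma \ref{lem.triangular} now gives $Q=\End_\Gamma(\Gamma\oplus N)=Re\oplus\End_k(V_0)=S_0$.

For $0\leq\beta<\alpha$, a comparison of bases shows that
$$Re_\beta=Ra_\beta\oplus Rb_\beta\longrightarrow V_\beta,\qquad(r,r')\mapsto ru_\beta+r'v_\beta,$$
is an isomorphism of left modules. We have $\f S_0=Re\oplus(V_0\otimes_kV_0^*)$, the second summand being the operators of finite rank on $V_0$. For $\beta\geq1$ we have $\f S_\beta=(\bigoplus_{\gamma<\beta}Re_\gamma)\oplus F_\beta$, and $F_\beta$ is a direct sum of copies of $V_\beta$. This describes $\f S_\beta$, which is therefore projective. Since $S_\beta/\f S_\beta$ is a direct sum of copies of $R/\f$, the last statement follows.
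\end{proof}

\begin{teor}\label{teor.flat}
For this ring $R$ we have $Q_\beta=S_\beta$ for all $\beta\leq\alpha$. Consequently $\ell(R)=\alpha$ and all terms of the chain are flat left $R$-modules.
\end{teor}
\begin{proof}
We know that $Q_0=S_0$, and proceed by induction.

\emph{Step 1: $S_\beta'=S_{\beta+1}$ for $\beta<\alpha$.} The sequence $0\to\f S_\beta\to S_\beta\to S_\beta/\f S_\beta\to0$ has flat terms, so it stays exact after tensoring. By Lemma \ref{lem.flat}, a module $X$ is in $\N(S_\beta)$ if, and only if,
$$X=X\f\qquad\text{and}\qquad Xe_\gamma=0\ \text{ for all }\gamma\leq\beta.$$
The module $S_{\beta+1}/R$ satisfies these conditions. Hence $S_{\beta+1}\subseteq S_\beta'$.

Conversely, let $s\in S_\beta'$, so that $X=(sR+R)/R$ satisfies them. We may change $s$ by elements of $R$. From $X=X\f$ we get $s\in R+S_\beta\f\subseteq R+F_\beta$, so we may assume that $s\in F_\beta$. From $Xe_\beta=0$ we get $sRe_\beta\subseteq R$. Subtracting $se_\beta$, we may also assume that $se_\beta=0$.

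Let $y$ be a basis vector of level $>\beta$. The operator $sE_{y,v_\beta}$ lies in $Rb_\beta$ and kills $w_\beta$. It is therefore a linear combination of the $E_{x,v_\beta}$ with $x$ of level $>\beta$. Evaluating at $v_\beta$ gives $s(y)\in V_{\beta+1}$. Thus $s\in F_{\beta+1}$.

\emph{Step 2: $\bigcap_{\beta<\lambda}S_\beta=S_\lambda$ for each limit ordinal $\lambda\leq\alpha$.} Let $s$ be in the intersection. After subtracting a scalar, we have $s=\epsilon s\epsilon$, where $\epsilon$ is the sum of the $e_\gamma$ over a finite set of levels. Choose $1\leq\beta<\lambda$ larger than all those levels in this set which are $<\lambda$. Then $s\in\epsilon(R+F_\beta)\epsilon\subseteq R+F_\lambda$.

To finish, note that $E_{v_\beta,v_\beta}\in S_\beta\setminus R$ for $\beta<\alpha$, whereas $S_\alpha=R$.
\end{proof}

\subsection{The commutative case}

When $R$ is commutative, so is $Q$, and $S'=\{s\in S:(R:s)S=S\}$. The phenomenon of the previous subsection cannot occur in this setting.

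\begin{prop}
If $R$ is commutative and $Q_1$ is flat over $R$, then $\ell(R)\leq1$.
\end{prop}
\begin{proof}
Let $s\in Q_1$. There are $a_1,\dots,a_n\in(R:s)$ which generate the unit ideal of $Q$. The map $Q_1\longrightarrow Q_1^n$ that they define is injective, and remains so after tensoring with $Q_1$. All the $a_i$ annihilate $s\otimes1-1\otimes s\in Q_1\otimes_RQ_1$, so this element is zero. Hence $R\hookrightarrow Q_1$ is an epimorphism and Proposition \ref{prop.morita} applies.
\end{proof}

Without flatness there is no bound. Consider the polynomial ring $P=k[x_\delta,y_\delta:\delta<\alpha]$. For $\gamma<\alpha$, let $p_\gamma$ be the point with coordinates
$$x_\delta=0\ \ (\delta<\gamma),\qquad x_\delta=1\ \ (\delta\geq\gamma),\qquad y_\gamma=1,\qquad y_\delta=0\ \ (\delta\neq\gamma).$$
Let $p^*_\gamma$ be the point obtained from $p_\gamma$ by changing the coordinate $x_\gamma$ to $0$. For $\beta\leq\alpha$, put $P_\beta=P[x_\delta^{-1}:\delta\geq\beta]$. Its elements can be evaluated at $p_\gamma$ for $\gamma\leq\beta$, and at $p_\gamma^*$ for $\gamma<\beta$. We define
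$$A_\beta=\{f\in P_\beta: f(p_\gamma)=f(p^*_\gamma)\text{ for all }\gamma<\beta\},\qquad A=A_\alpha.$$
These rings form a decreasing chain, with $A_0=P_0$ and with $A_\lambda=\bigcap_{\beta<\lambda}A_\beta$ at limit ordinals. The equality $f(p_\gamma)=f(p_\gamma^*)$ is automatic if $f$ does not involve $x_\gamma$.

\begin{lemma}\label{lem.pinching}
For $\beta<\alpha$ we have $\{s\in A_\beta:(A:s)A_\beta=A_\beta\}=A_{\beta+1}$.
\end{lemma}
\begin{proof}
Suppose that $s\in A_\beta$ and $(A:s)A_\beta=A_\beta$. Evaluation at $p_\beta$ shows that there is $a\in A$ with $a(p_\beta)\neq0$ and $b=as\in A$. Then $a(p^*_\beta)\neq0$, so $x_\beta$ does not divide $a$. It follows that $s\in P_{\beta+1}$. Moreover
$$s(p^*_\beta)=b(p^*_\beta)/a(p^*_\beta)=b(p_\beta)/a(p_\beta)=s(p_\beta).$$
Hence $s\in A_{\beta+1}$.

Conversely, let $s\in A_{\beta+1}$. Choose a monomial $m$ in the variables $x_\delta$, $\delta>\beta$, such that $ms\in P$, and put
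$$a_1=y_\beta m,\qquad a_2=(1-y_\beta)x_\beta m.$$
Both elements are in $A_{\beta+1}$. So $a_1,a_2,a_1s,a_2s$ lie in $A_{\beta+1}\cap(x_\beta,y_\beta)P$. This set is contained in $A$, because $x_\beta$ and $y_\beta$ vanish at $p_\gamma$ and $p_\gamma^*$ for all $\gamma>\beta$. Thus $a_1,a_2\in(A:s)$. Finally, $1=a_1m^{-1}+a_2(x_\beta m)^{-1}$, and both inverses belong to $A_\beta$.
\end{proof}

We now apply the $A+B$ construction. Let $\Pi$ be the product and $B$ the direct sum of the fields $A_0/\m$, indexed by the pairs $(\m,n)$ with $\m$ a maximal ideal of $A_0$ and $n\in\mathbb{N}$. The ring $A_0$ is a polynomial ring in $y_0$ over a domain, so its Jacobson radical is zero. Hence the diagonal map embeds $A_0$ in $\Pi$, with $A_0\cap B=0$.

\begin{teor}\label{teor.commutative}
The commutative reduced ring $R=A+B$ satisfies $Q_0=\Pi$ and $Q_\beta=A_\beta+B$ for $1\leq\beta\leq\alpha$. Its Morita length is $\alpha$.
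\end{teor}
\begin{proof}
The ideal $B$ has zero annihilator, so it is dense. It is a sum of minimal ideals, so it is contained in each dense ideal. Therefore $Q=\Hom_R(B,R)=\Pi$.

Let $R\subseteq S\subseteq\Pi$ be a ring, and use bars for reduction modulo $B$. For $s\in S$ we have $B\subseteq(R:s)$. Hence $s\in S'$ if, and only if, $(A:\bar s)\bar S=\bar S$. In view of Lemma \ref{lem.pinching}, the formula for $Q_\beta$ will follow by induction once it is known for $\beta=1$.

That lemma gives $A_1+B\subseteq Q_1$. Conversely, let $s\in Q_1$ and put $I=(A:\bar s)$, so that $1\in I\Pi+B$. If $I$ were contained in a maximal ideal $\m$ of $A_0$, each element of $I\Pi+B$ would vanish at $(\m,n)$ for large $n$. So $IA_0=A_0$. This gives $\bar s\in\bar sIA_0\subseteq A_0$, and then $\bar s\in A_1$ by Lemma \ref{lem.pinching}.

Since $x_\beta^{-1}\in Q_\beta\setminus R$ for $\beta<\alpha$, and $Q_\alpha=R$, we get $\ell(R)=\alpha$.
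\end{proof}

\begin{rem}
Theorems \ref{teor.flat} and \ref{teor.commutative} prove the two assertions of Theorem A.
\end{rem}

\section{The Noetherian case}

For a ring $D$ and a $D$-bimodule $B$, we denote by $D\ltimes B$ the ring $D\oplus B$ in which $B^2=0$. Each ring $R$ in this section comes with a surjective ring homomorphism $\chi:R\longrightarrow D$ onto a commutative Noetherian domain. We view $D$-modules as $R$-modules through $\chi$, and put
$$Z_\xi=\{\p\in\Spec(D):D/\p\in\T_\xi\}.$$
These sets are stable under specialization and decrease with $\xi$. At limit ordinals we have $Z_\lambda=\bigcap_{\xi<\lambda}Z_\xi$. We will use two further properties:
\begin{enumerate}
\item[(Z1)] if right multiplication by $c\in R$ is injective on $R$ and $\chi(c)\in\p$, then $\p\in Z_0$;
\item[(Z2)] $\p\in Z_{\xi+1}$ if, and only if, $\chi^{-1}(\p)Q_\xi=Q_\xi$.
\end{enumerate}
The first holds because $c$ annihilates the image of any map from a submodule of $D/\p$ to $R$. The second is Lemma \ref{lem.units}(1).

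\subsection{A two-sided Noetherian ring of length $\omega$}

\begin{exem}\label{exem.omega}
Let $k$ have characteristic $0$ and let $D=k[x]$. Make $B=k[x]$ a $D$-bimodule by $f\cdot b\cdot g=f(x+1)b(x)g(x)$, and view $k$ as the bimodule $D/(x)$. Then $R=D\ltimes(B\oplus k)$ has Morita length $\omega$.
\end{exem}
\begin{proof}
Let $\chi:R\to D$ be the projection. Each finitely generated $R$-module has a finite filtration with factors of the form $D/\p$, so $Z_\xi$ determines $\T_\xi$. We claim that, for $n<\omega$, the set $Z_n$ consists of the maximal ideals other than $(x),(x-1),\dots,(x-n)$. For $n=0$ this follows from (Z1) and the fact that $B\cong D$ and $k\cong D/(x)$ are right ideals. Assume the claim for $n$.

Let $f\in D$ be irreducible, with no root in $\{0,\dots,n+1\}$. Left multiplication by $f$ is injective on $R$, and the composition factors of $R/fR$ are $D/(f)$ and $D/(f(x+1))$. Both lie in $\T_n$. By Lemma \ref{lem.units}, $f$ is a unit of $Q_n$, and so $(f)\in Z_{n+1}$.

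It remains to exclude $(x-n-1)$. Let $q\in Q_n$ and $I=(R:q)$. Since $R/I$ is finite dimensional, there is a nonzero $d\in I\cap D$. The rational function $\bar q=\chi(qd)/d$ does not depend on $d$, and $q\mapsto\bar q$ is a left $R$-linear map $Q_n\to k(x)$ extending $\chi$. As $B/(B\cap I)\in\T_n$ and $(x-n)\notin Z_n$, there is $b\in B\cap I$ with $b(n)\neq0$. From $d\cdot b=b\cdot d(x+1)$ we get $(qd)\cdot b=(qb)\cdot d(x+1)$. Comparing components in $B$, we see that $\bar q(x+1)b(x)$ is a polynomial. So $\bar q$ has no pole at $n+1$. Since this holds for all $q\in Q_n$, we have $1\notin\chi^{-1}((x-n-1))Q_n$. The claim follows from (Z2).

If $Q_n=Q_{n+1}$ then $Z_{n+1}=Z_{n+2}$, which is false. Hence $\ell(R)\geq\omega$. If $f$ is irreducible with no root in $\{0,1,2,\dots\}$, the second paragraph shows equally that $f$ is a unit of $Q_\omega$. Thus $Z_{\omega+1}=Z_\omega$ and $Q_{\omega+1}=Q_\omega$.
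\end{proof}

\subsection{An auxiliary principal right ideal domain}

To go further we need to control infinitely many plane curves with one finitely generated module. The next result makes this possible.

\begin{prop}\label{prop.omega}
Let $K$ be a field,  let $D=K[x,y]$, and let $\Hh$ be a set of irreducible polynomials in $D$. There is a $K$-algebra $\Omega\supseteq D$ such that:
\begin{enumerate}
\item $\Omega$ is a principal right ideal domain with exactly one simple module $M$, up to isomorphism;
\item each $h\in\Hh$ is a unit of $\Omega$;
\item if $a,b\in D$, $b\neq0$ and $a\in\Omega b$, then $a/b\in D[\Hh^{-1}]$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: Restriction to a generic line.} Let $C$ be an algebraic closure of the rational function field $K(u,v,w)$. Embed $D$ in $C[z]$ by
$$\varphi(f)=f(u+z,v+wz).$$
The constant term of $\varphi(f)$ is $f(u,v)$. For $f\neq0$, its degree is the total degree of $f$ and its leading coefficient lies in $K[w]$. If $f$ is irreducible, then $\varphi(f)$ is irreducible over $K(u,v,w)$, being the image of $f(u,v)$ under an automorphism of $K[u,v,w,z]$.

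If $a$ and $b$ are coprime in $D$, then $\varphi(a)$ and $\varphi(b)$ are coprime in $C[z]$. Indeed, a common root would give a common zero $(x_0,y_0)$ of $a$ and $b$, necessarily algebraic over $K$, with $y_0-v=w(x_0-u)$.

For $h\in\Hh$, let $O_h$ be the localization of $K[u,v,w]$ at the prime $(h(u,v))$. Let $G$ be the subgroup of $C^*$ formed by the elements that are units in the integral closure of $O_h$ in $C$, for every $h\in\Hh$. Let $c$ be a root of $\varphi(f)$, with $f$ irreducible. Its minimal polynomial has coefficients in $O_h$, and its constant term is $f(u,v)$ up to a unit of $O_h$. Therefore
$$c\notin G\quad\Longleftrightarrow\quad f\text{ is a scalar multiple of a member of }\Hh.\eqno(\ast)$$

\emph{Step 2: Identification of the roots in $G$.} Let $L=C(t_g:g\in G)$ be a rational function field, and let $\sigma$ be its $C$-automorphism with $\sigma(t_g)=gt_g$. The skew polynomial ring $\Omega_0=L[z;\sigma]$ is a principal ideal domain which contains $C[z]$, and hence $D$. For $c\in C^*$, consider the simple module $M_c=\Omega_0/(z-c)\Omega_0$, of dimension one over $L$. We have $M_c\cong M_1$ if, and only if, $c=\sigma^{-1}(l)/l$ for some $l\in L^*$. This happens exactly when $c\in G$. For one direction take $l=t_c^{-1}$. For the other, write $l$ as a quotient of polynomials in the $t_g$ and compare leading coefficients for a monomial order.

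\emph{Step 3: Localization.} Let $\Sigma$ be the set of nonzero $s\in\Omega_0$ such that $M_1$ is not a composition factor of $\Omega_0/s\Omega_0$. It is multiplicatively closed. For $s\in\Sigma$ and $r\in\Omega_0$, a generator of the right ideal $\{r':rr'\in s\Omega_0\}$ lies in $\Sigma$. So $\Sigma$ is a right Ore set, and $\Omega=\Omega_0\Sigma^{-1}$ is a principal right ideal domain.

The module $M_1$ is $\Sigma$-torsionfree and the other simple $\Omega_0$-modules are $\Sigma$-torsion. Hence $M=M_1\otimes_{\Omega_0}\Omega$ is simple and, for $0\neq s\in\Omega_0$, the module $\Omega/s\Omega$ has finite length with all composition factors isomorphic to $M$. It is zero exactly when $s\in\Sigma$. This gives assertion 1. By $(\ast)$ and Step 2, an irreducible $f\in D$ is a unit of $\Omega$ precisely when it is a scalar multiple of a member of $\Hh$. This gives assertion 2.

For assertion 3 we may cancel common factors and assume that $a$ and $b$ are coprime. Then $1\in\Omega a+\Omega b=\Omega b$ by Step 1. So $b$, and with it each of its irreducible factors, is a unit of $\Omega$.
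\end{proof}

\subsection{The construction and some technical results}

Fix an ordinal $\alpha\geq1$. Choose a field $K$ with pairwise distinct elements $c_\beta$, indexed by the ordinals $\beta$ such that $2\beta<\alpha$, and put $D=K[x,y]$. Let $\pi,\rho:D\longrightarrow K[t]$ be the restrictions to the lines $y=0$ and $y=1$:
$$\pi(f)=f(t,0),\qquad\rho(f)=f(t,1).$$
We write $\m_\beta=(x-c_\beta,y)$. Let $\Hh$ consist of the following irreducible and pairwise non-associate polynomials:
\begin{align*}
h_{\gamma\beta}&=x-c_\beta-(c_\gamma-c_\beta)y &&(\gamma<\beta,\ 2\beta<\alpha),\\
g_\gamma&=(x-c_\gamma+1)y-1 &&(2\gamma+1<\alpha).
\end{align*}
In both cases we call $\gamma$ the \emph{index} of the polynomial. If $h\in\Hh$ has index $\gamma$, then $2\gamma+2\leq\alpha$ and $\rho(h)=t-c_\gamma$. We also have $\pi(h_{\gamma\beta})=t-c_\beta$ and $\pi(g_\gamma)=-1$. In particular, the members of $\Hh$ which lie in $\m_\beta$ are the $h_{\gamma\beta}$ with $\gamma<\beta$.

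Make $B=K[t]$ a $D$-bimodule, with $D$ acting through $\rho$ on the left and through $\pi$ on the right. Take $\Omega$ and $M$ as in Proposition \ref{prop.omega}. Let $N=\Omega\oplus M$, where $D$ acts on $\Omega$ by left multiplication and on $M$ through $D/\m_0=K$. Our ring is
$$R=\begin{pmatrix}D\ltimes B&N\\0&\Omega\end{pmatrix},$$
with $BN=0$. It is right Noetherian, since both diagonal rings are right Noetherian and $N$ is finitely generated over $\Omega$.

Let $\chi:R\to D$ take the $D$-component of the upper left entry. We identify $B$ with an ideal of $R$ and write
$$e=\diag(0,1),\qquad\hat f=\diag(f,0),\qquad\tilde f=\diag(f,1)\qquad(f\in D).$$
Right multiplication by $\tilde f$ is injective whenever $\pi(f)\neq0$, and $B\cong D/(y)$ is a right ideal. So (Z1) gives
$$Z_0=\Spec(D)\setminus\{0,(y)\}.$$
Note also that $hN=N$ for each $h\in\Hh$.

We will see that $\m_\beta$ leaves the filtration $(Z_\xi)$ at step $2\beta+1$, and that the curves of index $\gamma$ leave it at step $2\gamma+2$. The first lemma gives the conditions under which a prime leaves.

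\begin{lemma}\label{lem.leave}
There is a left $R$-linear map $Q\to K(x,y)$, $q\mapsto\bar q$, such that $\chi(qr)=\bar q\chi(r)$ for all $r\in(R:q)$. Denote by $\bar Q_\xi$ the image of $Q_\xi$. The following assertions hold, for each $\p\in\Spec(D)$:
\begin{enumerate}
\item If $\p\notin Z_\xi$, then $\bar Q_\xi\subseteq D_\p$.
\item If $1\notin\p\bar Q_\xi$, for instance if $\bar Q_\xi\subseteq D_\p$, then $\p\notin Z_{\xi+1}$.
\item $\bar Q_0\subseteq D[\Hh^{-1}]$. Hence each prime in $Z_1$ contains a member of $\Hh$.
\item If $\m_\gamma\notin Z_\xi$, then $(h)\notin Z_{\xi+1}$ for all $h\in\Hh$ of index $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\in Q$ and $I=(R:q)$. The ideal $\chi(I)$ is nonzero, because $D/\chi(I)\in\T_0$. If $r\in I$ and $\chi(r)=0$, then $r\hat y=0$, so $\chi(qr)y=0$ and $\chi(qr)=0$. Hence $r\mapsto\chi(qr)$ induces a $D$-linear map $\chi(I)\to D$, which is multiplication by a unique $\bar q\in K(x,y)$. Left linearity follows by restricting to intersections of dense right ideals.

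1) If $q\in Q_\xi$ then $D/\chi(I)\in\T_\xi$, so $\chi(I)\not\subseteq\p$.

2) This follows from (Z2).

3) The only simple $\Omega$-module embeds in $N$, so Lemma \ref{lem.triangular}(1) gives $Re\subseteq I$. Let $n\in Re$ have upper right entry $(1,0)\in\Omega\oplus M$, its other entries being zero. Choose $r\in I$ with $b=\chi(r)\neq0$. Then $rn=n\diag(0,b)$, whence $(qr)n=(qn)\diag(0,b)$. Comparing the $\Omega$-coordinates of the upper right entries, we get $\chi(qr)\in\Omega b$. By Proposition \ref{prop.omega}(3), $\bar q=\chi(qr)/b$ lies in $D[\Hh^{-1}]$. The second statement follows from assertion 2.

4) The map $\rho$ extends to a homomorphism $D[\Hh^{-1}]\to K(t)$. Let $q\in Q_\xi$. We show that $\rho(\bar q)$ has no pole at $c_\gamma$.

The hypothesis forces $\xi\geq1$, so $(y-1)\notin Z_\xi$ by assertion 3. Hence there is $r\in I$ with $d(t):=\rho(\chi(r))\neq0$. Since $B/(B\cap I)\in\T_\xi$ and $\m_\gamma\notin Z_\xi$, there is also $b\in B\cap I$ with $b(c_\gamma)\neq0$. Put $f=d(x)\in D$. In $R$ we have $rb=b\hat f$, and so
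$$(qb)\hat f=(qr)b\in B.$$
The element $qb$ lies in $R(1-e)=D\ltimes B$, and this equality shows that it lies in $B$. Read in $K[t]$, the equality says that $(qb)d=\rho(\bar q)db$. Thus $\rho(\bar q)b$ is a polynomial, as required.

Evaluating $\rho(\bar q)$ at $c_\gamma$, we conclude that $1\notin(x-c_\gamma,y-1)\bar Q_\xi$. Each $h$ of index $\gamma$ lies in $(x-c_\gamma,y-1)$, so assertion 2 applies to $(h)$.
\end{proof}

The second lemma gives the conditions under which a prime stays.

\begin{lemma}\label{lem.stay}
Let $h\in\Hh$ have index $\gamma$.
\begin{enumerate}
\item If $(h),\m_\gamma\in Z_\xi$, then $\tilde h$ is a unit of $Q_\xi$ and $(h)\in Z_{\xi+1}$.
\item If $(h)\in Z_\xi$, then $Q_\xi\neq R$. If in addition $h=h_{\gamma\beta}$, then $\m_\beta\in Z_{\xi+1}$.
\end{enumerate}
Moreover, $Q_\xi\neq R$ whenever $Z_\xi$ contains one of the ideals $\m_\beta$.
\end{lemma}
\begin{proof}
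1) Left multiplication by $\tilde h$ is injective. Since $hN=N$, the module $R/\tilde hR$ has a submodule $B/(t-c_\gamma)B\cong D/\m_\gamma$ with quotient $D/(h)$. Apply Lemma \ref{lem.units}(2) and (Z2).

2) By assertion 1 for $\xi=0$, the element $\tilde h$ is a unit of $Q$. Put $f=y-1$ and $q=\tilde h^{-1}\hat f$. As $\hat fB=0$ and $hN=N$, we have $\hat f\chi^{-1}((h))\subseteq\tilde hR$. Thus $(R:q)\supseteq\chi^{-1}((h))$, and $q\in Q_\xi$. But $q\notin R$, because $\bar q=(y-1)/h\notin D$. If $h=h_{\gamma\beta}$, the right ideal $\chi^{-1}(\m_\beta)Q_\xi$ contains $\tilde y-\tilde hq=1$.

For the last statement, consider the $R$-linear map
$$\chi^{-1}(\m_\beta)\longrightarrow B,\qquad r\mapsto\pi(\chi(r))/(t-c_\beta).$$
It is left multiplication by some $q\in Q_\xi$, and it sends $\diag(x-c_\beta,0)$ to the polynomial $1\in B$. For $r\in R$, the $B$-component of $r\diag(x-c_\beta,0)$ is divisible by $t-c_\beta$. So $q\notin R$.
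\end{proof}

\subsection{The computation of the length}

\begin{teor}\label{teor.noetherian}
The right Noetherian ring $R$ of the previous subsection has Morita length $\alpha$.
\end{teor}
\begin{proof}
\emph{Step 1: We have $\m_\beta\in Z_\xi$ for $\xi\leq2\beta$, and $(h)\in Z_\xi$ for $\xi\leq2\gamma+1$, where $\gamma$ is the index of $h\in\Hh$.}

We use induction on $\xi$, the initial and limit steps being clear. If $\xi+1\leq2\gamma+1$, then $(h),\m_\gamma\in Z_\xi$, and Lemma \ref{lem.stay}(1) gives $(h)\in Z_{\xi+1}$. If $\xi+1\leq2\beta$, then $\xi\in\{2\delta,2\delta+1\}$ for some $\delta<\beta$. So $(h_{\delta\beta})\in Z_\xi$, and Lemma \ref{lem.stay}(2) gives $\m_\beta\in Z_{\xi+1}$.

\vspace*{0.3cm}

\emph{Step 2: We have $Q_\xi\neq R$ for all $\xi<\alpha$.}

If $\xi=2\beta$ then $\m_\beta\in Z_\xi$, and if $\xi=2\gamma+1$ then $(g_\gamma)\in Z_\xi$. In both cases Lemma \ref{lem.stay} applies.

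\vspace*{0.3cm}

\emph{Step 3: If $2\gamma<\alpha$, then $\m_\gamma\notin Z_{2\gamma+1}$, and $(h)\notin Z_{2\gamma+2}$ for each $h\in\Hh$ of index $\gamma$.}

By induction on $\gamma$, no member of $\Hh$ of index $<\gamma$ generates a prime in $Z_{2\gamma}$. Since $D$ is factorial, assertions 1 and 3 of Lemma \ref{lem.leave} give
$$\bar Q_{2\gamma}\subseteq D[h^{-1}:h\in\Hh\text{ of index }\geq\gamma]\subseteq D_{\m_\gamma}.$$
Now assertions 2 and 4 of that lemma give the two statements.

\vspace*{0.3cm}

\emph{Step 4: We have $Q_\alpha=R$.}

By Step 3, the set $Z_\alpha$ contains no $\m_\beta$ and no $(h)$ with $h\in\Hh$. By Lemma \ref{lem.leave}(3), each of its members is therefore a maximal ideal which contains some $h\in\Hh$ and does not contain $y$.

Let $X\in\T_\alpha$ be finitely generated. Then $Xe=0$ by Lemma \ref{lem.triangular}(1), so $X$ is a module over $D\ltimes B$. It thus has a finite filtration with factors $D/\p$, where $\p\in Z_\alpha$. If $Q_\alpha\neq R$, it follows that there are $\m\in Z_\alpha$ and $q\in Q_\alpha\setminus R$ with $q\chi^{-1}(\m)\subseteq R$. We reach a contradiction by subtracting elements of $R$ from $q$.

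Since $\bar q\m\subseteq D$ and $\m$ has height two, we have $\bar q\in D$. So we may assume that $\bar q=0$. Then $f\mapsto q\hat f$ is a $D$-linear map from $\m$ to $B\cong D/(y)$. As $y\notin\m$, we have $\Ext^1_D(D/\m,D/(y))=0$, so this map is left multiplication by an element of $B$. We may thus assume that $q\hat f=0$ for all $f\in\m$. Finally $qe\in R$, and after subtracting it we also have $qe=0$.

Take $h\in\Hh\cap\m$. Then $q\tilde h=q\hat h+qe=0$. Since $\tilde h$ is a unit of $Q$, we get $q=0$, contrary to $q\notin R$.

\vspace*{0.3cm}

Steps 2 and 4 show that $\ell(R)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assertion 1 is Theorem \ref{teor.noetherian}. The algebra of Example \ref{exem.omega} is a finitely generated $k[x]$-module on each side, so it is a finitely generated two-sided Noetherian algebra. It satisfies the identity $[a,b][c,d]=0$, and this proves assertion 2. A nonzero right Artinian ring has a minimal right ideal, so assertion 3 follows from Proposition \ref{prop.artinian} and Example \ref{exem.sharp}.
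\end{proof}

\end{document}
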